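# Resonant Transmission Through a Disordered Barrier of Arbitrary Shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tunneling through a one-dimensional barrier of arbitrary smooth shape with weak white-noise disorder is analyzed with the rare deep fluctuations of the potential retained. We prove explicit formulas for the exponents of the whole high-transmission tail and of all moments $\langle T^n\rangle$, $n>0$. The optimal fluctuation contains at most two resonant wells, and two can be more favorable than one. This gives the exact boundary of validity of the known log-normal moments. For a rectangular barrier the mean conductance departs from them at two thirds of the scattering length. For $T$ of order unity the distribution is proportional to $T^{-2}P_{-\nu}(2/T-1)$, where the index of the Legendre function is set by the profile.

---

A weak random potential makes a thick tunnel barrier more transparent on average. Freilikher, Pustilnik and Yurkevich [1] showed this for a rectangular barrier by summing a class of diagrams. They obtained a log-normal transmittance $T$ with moments

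$$\langle T^n\rangle\simeq T_0^{\,n}\,e^{n(2n+1)t},\tag{1}$$

where $T_0$ refers to the clean barrier and $t$ is the thickness in units of the scattering length. For barriers of general shape, Luck [2] found the typical value $\exp\langle\ln T\rangle$.

A perturbation series misses the rare wells that are deep enough to bind a state at the tunneling energy. We ask when such wells control the averages, how many are needed, and what distribution they produce. The answers are Eqs. (16), (17), (19) and (28) below.

We use units $\hbar^2/2m=1$. A particle of energy $k^2$ meets a potential that vanishes outside $0\le x\le L$ and inside equals

$$V(x)=k^2+\kappa^2(x)+v(x),\qquad \langle v(x)v(x')\rangle=W(x)\delta(x-x'),\tag{2}$$

with $v$ Gaussian and of zero mean. The local scattering length is $l=4\kappa^2/W$. Define

$$a=\int_0^x\kappa\,dx,\qquad A=\int_0^L\kappa\,dx,\qquad t=\int_0^L\frac{dx}{l},\qquad S=\frac{8\kappa^3}{3W}.\tag{3}$$

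We regard $S$, the exponent of the local density-of-states tail [3], as a function of $a$.

We take $\kappa=\hat\kappa(x/L)$ and $W=\hat W(x/L)/L$, with arbitrary smooth positive functions $\hat\kappa,\hat W$ on $[0,1]$, and let $L\to\infty$. Thus $\kappa l\to\infty$, while $t$ is fixed and may be as large as we please. The sign $\simeq$ means that the ratio tends to one. The average of $Y$ restricted to an event $E$ is $\langle Y;E\rangle$. Constants $C,c>0$ do not depend on $A$ or on the small parameters $\delta,\epsilon$ used below.

In the variable $a$, the function $\phi=\kappa^{1/2}\psi$ obeys

$$\phi''=(1+\xi)\phi,\qquad \langle\xi(a)\xi(a')\rangle=\frac{2}{\beta(a)}\,\delta(a-a'),\qquad \beta=\tfrac34S.\tag{4}$$

Here $\beta$ is of order $A$, $\beta'=O(1)$ and $\beta''=O(1/A)$. We have dropped a deterministic potential of order $A^{-2}$. Restoring it multiplies the Gaussian measure by a density $\varrho$ with $\langle\varrho^p\rangle=e^{O(p^2/A^2)}$. By Hölder's inequality with $p=A^{3/2}$, any average of a quantity in $[0,1]$ that exceeds $e^{-CA}$ changes only by a factor $1+o(1)$.

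Let $\phi_L$ and $\phi_R$ be the solutions that carry unit outgoing flux to the left and to the right. Put $Z=\phi_L'/\phi_L$ and $\tilde Z=-\phi_R'/\phi_R$. At any point,

$$T=\frac{4y\tilde y}{|Z+\tilde Z|^2},\qquad y=-{\rm Im}\,Z=|\phi_L|^{-2},\qquad \tilde y=-{\rm Im}\,\tilde Z=|\phi_R|^{-2}.\tag{5}$$

Up to $O(1/A)$, the edge values are $Z(0)=-i\cot\theta_0$ and $\tilde Z(A)=-i\cot\theta_1$, where $\tan\theta_0=\kappa(0)/k$ and $\tan\theta_1=\kappa(L)/k$. We write $s_j=\sin2\theta_j$. If $M$ is the transfer matrix for $(\phi,\phi')$, then $c\le T\|M\|^2\le C$.

For a real solution, $z=\phi'/\phi$ obeys the Riccati equation [3]

$$dz=-U'(z)\,da+dB,\qquad U=\tfrac13(z-1)^2(z+2),\qquad B=\int\xi\,da.\tag{6}$$

The variable $\tilde z=-\phi'/\phi$ obeys the same equation when followed leftward. Solutions driven by the same noise keep their order. We need three further elementary facts.

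First, on an interval of length $o(A)$ near $a$, and for $z_1,z_2\ge-1$,

$$P(z\text{ goes from }z_1\text{ to }z_2\text{ without passing below}-1)\le e^{-\beta(a)[U(z_2)-U(z_1)]+o(A)}.\tag{7}$$

Indeed, with $\beta_1=\min\beta-1$, Itô's formula shows that $e^{\beta_1U(z)-Ca}$ is a supermartingale.

Second, define the *size* of the noise on an interval as the largest $|B(a)-B(a')|$ with $|a-a'|\le1$. It exceeds $\sigma$ with probability at most $CAe^{-c\sigma^2A}$. If the size is at most $\sigma\ll1$, transfer matrices over lengths up to one differ from the clean ones by $O(\sigma)$. A solution that starts within $O(\sigma)$ of $z=1$ therefore remains within $O(\sigma)$ of it. For $\sigma=\delta^2$, a solution that starts above $-1+\delta$ stays above $-1$, and lies within $\delta$ of $1$ after a distance that depends only on $\delta$.

Third, measuring $a$ and $z$ in units of $1/A$ gives the Fokker–Planck equation bounded smooth coefficients for bounded $z$. By standard local parabolic estimates, transition densities over a distance of one or more are then at most $A^C$. Also, the $z$-derivative of a solution is at most $A^C$ times its local supremum, including at an absorbing boundary.

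We begin with samples that contain no large fluctuation. Suppose that the noise on $[0,a]$, $a\ge cA$, has size at most $\epsilon$, where $\epsilon\to0$ and $\epsilon\ge A^{-1/4}$. Let $\phi(0)=\phi'(0)=1$ and $X=(\phi+\phi')/2$. Then $dX=X[da+dB/(1+z)]$, so for real $q$

$$X^q=\mathcal M\,\exp\Big[qa+q(q-1)\int_0^a\frac{da}{\beta(1+z)^2}\Big].$$

Here $\mathcal M$ is a martingale of mean one, which we stop if $z$ leaves $(-\frac12,3)$. Weighting by $\mathcal M$ adds a drift $O(1/A)$ to $B$, so the condition on the size keeps probability $1-o(1)$. Under this condition $z=1+O(\epsilon)$, and hence

$$\langle X^q;\ \text{size}\le\epsilon\rangle\simeq e^{\,qa+q(q-1)t(a)/2},\qquad t(a)=\int_0^a\frac{da}{2\beta},\qquad t(A)=t.\tag{8}$$

Moreover, $\phi_L\propto\phi\,[1+(Z(0)-1)\int\phi^{-2}]$ and $\int\phi^{-2}\to\frac12$. Thus

$$Z=1+O(\epsilon),\qquad y\simeq2s_0X^{-2}.\tag{9}$$

At $a=A$, Eq. (5) gives $T\simeq4s_0s_1X^{-2}$, and likewise $T_0\simeq4s_0s_1e^{-2A}$. By Eq. (8) with $q=-2n$, these samples contribute the right side of Eq. (1).

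To treat all other samples, fix a small $\delta$ and divide $[0,A]$ into blocks of length $\ell\simeq\sqrt A$. A block is *quiet* if its noise has size at most $\delta^2$. A maximal run of blocks that are not quiet is a *cluster*. A cluster is a *well* if the solution that enters it with $z=1-\delta$ reaches $-1+\delta$ inside it.

We discard samples with more than $K$ blocks that are not quiet, or with noise of size greater than $K$. For a large fixed $K$, their probability is below $e^{-C'A}$ with any prescribed $C'$. In the remaining samples the clusters have total length $o(A)$. The number of *patterns*, meaning the positions of the clusters and the list of those that are wells, is polynomial in $A$.

We estimate the weight of a pattern through the average of $\|M\|^{-1}$. The role of this moment in mean transmission was recognized in Ref. [4]. We use the standard operators [5]

$$(\Pi(M)h)(e)=|Me|^{-1}h(Me/|Me|)$$

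on functions of a unit vector $e$. They are unitary for the normalized measure on the circle. They satisfy $\Pi(M_2M_1)=\Pi(M_1)\Pi(M_2)$ and $\|M\|^{-1}\le(1,\Pi(M)1)$. By unitarity, the average of $\Pi$ over any event in a cluster has norm at most the probability of that event.

For a quiet block, take the solution that starts at its right end with $\tilde\phi=\tilde z=1$. At the left end, $\tilde\phi\ge e^{(1-\delta)\ell}$ and $|\tilde z-1|\le\delta$. Constancy of the Wronskian gives $|Me|\ge c\,\tilde\phi\,|e_2+\tilde ze_1|$. Also $|Me|\ge\|M\|^{-1}\ge e^{-2\ell}$. Since the density of $\tilde z$ is at most $A^C$, integration over $\tilde z$ yields

$$\sup_e\langle|Me|^{-1};\ \text{quiet}\rangle\le A^Ce^{-(1-\delta)\ell}.\tag{10}$$

The same bound holds for $M^{-1}$, which defines the adjoint operator. By the Schur test, the right side of Eq. (10) bounds the norm of $\langle\Pi(M);\text{quiet}\rangle$. Multiplying the independent factors, we obtain

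$$\langle T^{1/2};\ \text{pattern}\rangle\le e^{-A+C\delta A}\prod_jP_j.\tag{11}$$

Here $P_j$ is the probability of whatever condition is imposed on the noise in the $j$th cluster. For a well at $a_j$, Eq. (7) and $U(-1)=\frac43$ give $P_j\le e^{-S(a_j)+C\delta A}$.

The positions of the wells also limit how large $T$ can be. A quiet block has $\|M\|\le Ce^{(1+\delta)\ell}$, and the clusters together contribute $e^{o(A)}$. On every interval, therefore,

$$\ln\|M_{[a,a']}\|\le a'-a+C\delta A.\tag{12}$$

Let $a_-$ be the last well to the left of $A/2$ and $a_+$ the first to the right. If either is absent, put $a_-=0$ or $a_+=A$. Start a solution with $z=1$ just after $a_-$. Up to $a_+$, it enters each cluster above $1-\delta$, leaves it above $-1+\delta$, and recovers in the next quiet block. Hence $\ln\|M_{[a_-,a_+]}\|\ge a_+-a_--C\delta A$. Since $\|M_3M_2M_1\|\ge\|M_2\|/(\|M_1\|\|M_3\|)$, it follows that

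$$T\le T_0\exp[4(a_-+A-a_+)+C\delta A].\tag{13}$$

Only the two innermost wells enter this bound, whereas every well reduces the weight in Eq. (11).

Accordingly, let $d(a)=\min(a,A-a)$. Call a set *admissible* if it is empty, a single point, or a pair with one point in each half of $[0,A]$. For $0\le b\le A/2$ define

$$\Sigma(b)=\min\Big\{\sum_jS(a_j):\ \{a_j\}\text{ admissible},\ \sum_jd(a_j)\ge b\Big\}.\tag{14}$$

We have $\Sigma(0)=0$. On $(0,A/2]$ the function $\Sigma$ is nondecreasing and Lipschitz, as one sees by moving a point toward the center. Equations (11) and (13) and Markov's inequality give, for $b>C\delta A$,

$$P(T\ge e^{4b}T_0)\le \exp[-2b-\Sigma(b)+C\delta A].$$

We next show that this bound is attained. Take a set that realizes Eq. (14), denoted $a_\pm$ with the same convention for absent points. Put $b_+=\min(b,A-a_+)$ and $b_-=b-b_+$. Then $b_-\le a_-$ and $a_-+b_-\le a_+$. Let $h(a)$ start at zero, with slope $-1$ on the intervals $[a_\pm,a_\pm+b_\pm]$ and slope $+1$ elsewhere. It satisfies $h\ge0$ and $h(A)=A-2b$. Shortening the intervals by $O(\delta A)$ separates them from each other and from the edge.

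On each of these intervals we reverse the drift in Eq. (6), as is usual in escape problems [6]. We also add a drift $-\delta$ over a unit length at its beginning and $+\delta$ over a unit length at its end. Start the modified process at $z=1$. With probability tending to one, it moves to $-1$ within a bounded distance in each interval, stays near $-1$, and then returns to $1$. Thus $|z|\le2$ and $\ln\phi=h+O(\delta A)$.

A second solution is $\phi\int\phi^{-2}$. Since $h\ge0$, we get $\|M\|\le e^{A-2b+C\delta A}$. By Girsanov's formula, the ratio of the true to the modified probability on a reversed interval is

$$\exp\Big[-\int\beta U'dz\Big]=\exp\Big[-\int\beta\,dU+2\int z\,da\Big]=e^{-S(a_\pm)-2b_\pm+O(\delta A)}.\tag{15}$$

The small added drifts cost a factor $e^{-O(\delta^2A)}$.

Letting $\delta\to0$ and using the continuity of $\Sigma$, we find that the two bounds agree. For every fixed $b/A\in(0,\frac12)$,

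$$\boxed{\ \ln P(T\ge e^{4b}T_0)=-2b-\Sigma(b)+o(A).\ }\tag{16}$$

On the exponential scale this covers the whole range between $T_0$ and $1$. Dividing that range into short intervals of $b/A$, and using Eq. (8) for $b=0$, we obtain for every $n>0$

$$\boxed{\ \ln\frac{\langle T^n\rangle}{T_0^{\,n}}=\max_{0\le b\le A/2}\big[(4n-2)b-\Sigma(b)\big]+o(A).\ }\tag{17}$$

To go beyond exponential accuracy we must identify the samples that carry a given moment. For $n\ge\frac12$, Eq. (11) implies

$$\langle T^n;\ \text{pattern},\ T\le e^{4b}T_0\rangle\le T_0^{\,n}\,e^{(4n-2)b+C\delta A}\prod_jP_j.\tag{18}$$

We also need to exclude wells of unusual shape. Consider solutions that enter a well from either side with values in $[0.9,1.1]$, and stop them when they leave $(-\frac12,3)$. Call the well *anomalous* if one of them stops at $3$, or if a rightward and a leftward one both stop at $-\frac12$ without having passed each other. In the second case the two passages use disjoint parts of the noise. Since $U(3)=\frac{20}3$ and $U(-\frac12)=\frac98$, Eq. (7) and the strong Markov property bound the probability of an anomalous well by $e^{-2\beta}=e^{-3S/2}$.

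Suppose that the maximum in Eq. (17) is attained by just one pair consisting of a value $b^*$ and an admissible set. Fix $\epsilon>0$. All but an exponentially small fraction of $\langle T^n\rangle$ then comes from samples with the following properties:

- There is one well within $\epsilon A$ of each optimal point, there are no other wells, and none is anomalous.
- The noise outside the wells has size at most $\epsilon$, and Eq. (12) holds with error $\epsilon A$.
- If $b^*=A/2$, then $T\ge e^{-\epsilon A}$.

Indeed, by Eq. (13), compactness and uniqueness, any violation puts the exponent in Eq. (18) below the maximum by at least $c(\epsilon)A-C\delta A$. It suffices to take $\delta$ small. We may now let $\epsilon\to0$ so slowly that the excluded fraction still tends to zero.

If the optimal set is empty, these are the samples described by Eqs. (8) and (9). The range $n<\frac12$ is covered by the inequality $\langle T^n;E\rangle\le\langle T^{1/2};E\rangle^{2n}$. We conclude that Eq. (1) holds for a barrier of any shape, with vanishing relative error, if

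$$\boxed{\ S(a)>(4n-2)\min(a,A-a)\quad\text{for all }a.\ }\tag{19}$$

If the opposite strict inequality holds anywhere, Eq. (17) shows that Eq. (1) is too small by an exponentially large factor.

We turn to fully resonant samples, $b^*=A/2$. Assume that $\Sigma(A/2)$ is attained by a unique set. This is either the point $A/2$ or a pair with $0<a_-<A/2<a_+<A$. Let $a^*$ be its leftmost point, and define

$$\mu=S'(a^*),\qquad \nu=\frac12+\frac{|\mu|}4,\qquad n_*=\frac12+\frac14\sup_{0\le b<A/2}\frac{\Sigma(A/2)-\Sigma(b)}{A/2-b}.\tag{20}$$

The number $n_*$ is finite. Displacing $a^*$ toward smaller $S$ shows that $n_*\ge\nu$. For $n>n_*$ the unique maximum in Eq. (17) is at $b=A/2$, so the three properties above apply.

Surround $a^*$ by a window of half-width $w=\sqrt\epsilon A$. Write $Z=z_--iy_-$ at its left end and $\tilde Z=z_+-iy_+$ at its right end. These values depend only on the noise outside the window. In the relevant samples,

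$$z_\pm=1+O(\epsilon),\qquad \ln y_\pm=-2(a^*-w)+O(\epsilon A).\tag{21}$$

For the left end, and for both ends when there is one well, this follows from Eq. (9).

For the right end with two wells, note that each of $\phi_L,\phi_R$ is a combination of the other and its conjugate, with coefficients at most $T^{-1/2}$. By Eq. (12), the vector $(\phi_R,\phi_R')$ therefore has norm $e^{a^*+O(\epsilon A)}$ just after the first well, and at most $e^{A-a_++O(\epsilon A)}$ just before the second. Between the wells, expand $\phi_R$ in two real solutions that have $z=-1+O(\epsilon)$ and $z=1+O(\epsilon)$ throughout. Within the window the growing term is at most $e^{a^*-(2a_+-A)+o(A)}$. This is exponentially smaller than the decaying term, which gives Eq. (21).

Let $\mathcal O$ be the event (21). For a single well we take instead the smaller event that the outer noise has size at most $\epsilon$. We fix an outer noise in $\mathcal O$ and average over the window.

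Launch real solutions $\phi$ and $\tilde\phi$ inward from the two ends, with unit initial values and with $z=z_-$, $\tilde z=z_+$. Let $\tau$ be the point where $z$ first leaves $(-\frac12,3)$. Let $\mathcal R$ be the event that

- $z(\tau)=-\frac12$ and $|\tau-a^*|\le w/2$;
- $\tilde z$ stays in $(-\frac12,3)$ until it arrives at $\tau$;
- the detuning $\zeta=\tilde z(\tau)-\frac12$ satisfies $|\zeta|\le e^{-a^*}$.

Up to $\tau$ we have $\phi_L\propto\phi\,(1-iy_-\int\phi^{-2})$, where the second term is exponentially small. Thus $Z=z-iy_-\phi^{-2}[1+o(1)]$, and similarly for $\tilde Z$.

Every relevant sample belongs to $\mathcal R$. If $z$ survived the well, then $z+\tilde z\ge0.4$ at its far end, and Eq. (5) would contradict $T\ge e^{-\epsilon A}$. The first two conditions follow because the well is not anomalous, and the third follows from Eq. (5). On $\mathcal R$, Eq. (5) evaluated at $\tau$ becomes

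$$\frac1T\simeq\cosh^2\eta+u^2,\qquad e^{\eta}=\sqrt{\frac{y_+}{y_-}}\,\frac{\phi}{\tilde\phi},\qquad u=\frac{\zeta\,\phi\tilde\phi}{2\sqrt{y_-y_+}}.\tag{22}$$

The joint law of these variables follows from a version of Kramers' calculation [7]. Let $p(r,z)$ be the density of surviving paths, weighted by $\phi^q$, at distance $r$ from the left end. It obeys $\partial_rp=\beta^{-1}p_{zz}+(U'p)_z+qzp$. Substitute

$$p=e^{qr-\beta U(z)}\,g\,F,\qquad g=\Big(\frac{1+z}2\Big)^{q-2\beta'/3}e^{\beta'(z^2-1)/6}.\tag{23}$$

The function $g$ satisfies $U'g_z/g=q(z-1)+\beta'U$, and therefore

$$\partial_rF=\beta^{-1}F_{zz}+[1-z^2+O(1/A)]F_z+O(1/A)F.\tag{24}$$

Since $F\ge0$ and $w=o(A)$, omitting the last term changes $F$ and its boundary derivative only by factors $1+o(1)$. Then $F(r,z)$ is the average of $F(1,\cdot)$ over an absorbed diffusion that starts at $z$ and has the drift in Eq. (24). By the local estimates, $F(1,\cdot)$ and its derivative are at most $A^Ce^{C\epsilon^2A}$.

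Drive two such diffusions by the same noise, starting in a fixed compact subset of $(-\frac12,3)$. Except with probability $e^{-cA}$, both survive and their separation decays as $e^{-cr}$. For $r\ge w/4$, the function $F$ is therefore constant on this subset up to $o(1)$. The martingale argument that led to Eq. (8) gives

$$\int_{1/2}^{3/2}p\,\Big(\frac{1+z}2\Big)^qdz\simeq e^{qr}.$$

By Laplace's method, the constant is $\simeq\sqrt{\beta/\pi}$.

In the layer $0\le z+\frac12\le\delta$, the functions $1-\exp[-(\frac34\pm2\delta)\beta(a^*)(z+\frac12)]$ are a supersolution and a subsolution. Paths that remain in the layer for a unit length contribute only $e^{-cA}$ to $F$ and $F_z$. Letting $\delta\to0$, we obtain, uniformly for $w/2\le r\le3w/2$,

$$F(r,z)\simeq\sqrt{\beta/\pi}\ \ \text{in the interior},\qquad \beta^{-1}F_z(r,-\tfrac12)\simeq\tfrac34\sqrt{\beta/\pi}.\tag{25}$$

The same formulas hold for the leftward solution with $\beta'\to-\beta'$.

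Now set $q=0$. The joint density of $\tau$ and $\zeta$ is the flux of $z$ at $-\frac12$ times the density of $\tilde z$ at $\frac12+\zeta$. Using $U(-\frac12)+U(\frac12)=\frac43$, we find that it is asymptotic to

$$\frac{3\beta}{4\pi}\,3^{2\beta'/3}e^{-S(\tau)}\simeq\frac{9S}{16\pi}\,e^{-S(a_c)},\qquad a_c=\tau-\tfrac12\ln3.\tag{26}$$

Because Eq. (25) holds for every real $q$, it also determines the amplitudes. Given $\tau$ and $\zeta$,

$$\phi=\tfrac14e^{\,w+\tau-a^*},\qquad \tilde\phi=\tfrac34e^{\,w-\tau+a^*},$$

up to factors that tend to one in probability and have bounded moments of every real order. With these values in Eq. (22),

$$\eta=2(a_c-a_0),\qquad a_0=a^*+\tfrac14\ln(y_-/y_+),\qquad d\zeta=\tfrac{32}3\sqrt{y_-y_+}\,e^{-2w}du.$$

Since $a_0-a^*=O(\epsilon A)\ll w$, the ranges of $\eta$ and $u$ expand to the whole line. Throughout the window, $S(a_c)=S(a_0)+[\mu+o(1)]\eta/2$.

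Let $f(T)$ be piecewise continuous, with $0\le f\le CT^n$. Dominated convergence applies because $n>\nu$. Uniformly on $\mathcal O$,

$$\langle f;\mathcal R\rangle_{\rm window}\simeq\frac{3S(a^*)}{\pi}\sqrt{y_-y_+}\;e^{-2w-S(a_0)}\iint e^{-\mu\eta/2}f\Big(\frac1{\cosh^2\eta+u^2}\Big)d\eta\,du.\tag{27}$$

The outer noise, including any second well, enters only through a factor independent of $f$. The double integral is evaluated with the Mehler–Dirichlet formula

$$\int_{\cosh^2\eta<R}\frac{e^{-\mu\eta/2}\,d\eta}{\sqrt{R-\cosh^2\eta}}=\pi P_{-\nu}(2R-1).$$

Averaging over $\mathcal O$, we arrive at the distribution. For every fixed $0<T_1<1$ and every $n>n_*$,

$$\boxed{\ P(T>T_1)\simeq\mathcal N\int_{T_1}^1P_{-\nu}\Big(\frac2T-1\Big)\frac{dT}{T^2},\qquad \langle T^n\rangle\simeq\mathcal N\,\frac{\Gamma(n-\nu)\,\Gamma(n+\nu-1)}{\Gamma(n)^2}.\ }\tag{28}$$

The factor $\mathcal N$ is independent of $T_1$ and $n$. By Eq. (17), $\ln\mathcal N=-A-\Sigma(A/2)+o(A)$.

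For a single well, the outer average follows from Eqs. (8) and (9), with $q=-1+\mu/2$ on the left and $q=-1-\mu/2$ on the right. Let $t_-$ and $t_+$ be the contributions to $t$ from $a<A/2$ and $a>A/2$. With $S=S(A/2)$,

$$\mathcal N\simeq6S\,s_0^{1/2-\mu/4}s_1^{1/2+\mu/4}\exp\Big[-A-S+\Big(1+\frac{\mu^2}8\Big)t+\frac{3\mu}4(t_+-t_-)\Big].\tag{29}$$

For the rectangular barrier of Ref. [1], $S=\frac23\kappa l$ is constant, $\nu=\frac12$ and $n_*=\frac12+\frac1{3t}$. Equation (1) holds for $n<n_*$, while for $n>n_*$

$$\langle T^n\rangle\simeq4\kappa l\,\sin2\theta_0\;\frac{\Gamma(n-\frac12)^2}{\Gamma(n)^2}\,\exp\Big(-\frac23\kappa l-\kappa L+\frac Ll\Big).\tag{30}$$

The mean conductance thus departs from Eq. (1) at $L=2l/3$, where its leading decay rate drops from $2\kappa$ to $\kappa$.

If this barrier is tilted by a uniform force $\mathcal E$, then $S$ is linear in $a$ and $|\mu|=4|\mathcal E|/W$. One central well is optimal, and $\nu=\frac12+|\mathcal E|/W$. When $S(A/2)<A$ we have $n_*<1$, and the shot-noise Fano factor of many such barriers in parallel is

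$$1-\frac{\langle T^2\rangle}{\langle T\rangle}\simeq1-\nu(1-\nu)=\frac34+\Big(\frac{\mathcal E}{W}\Big)^2.\tag{31}$$

Two wells are more favorable than the central one whenever $S(A/4)+S(3A/4)<S(A/2)$. For a rectangular barrier this happens if $W$ at both quarter points exceeds twice its central value. It also happens with uniform disorder. For a symmetric section of the barrier $\kappa^2\propto\cosh^{-2}[\lambda(2x/L-1)]$, one has $\kappa=\kappa_{\max}\cos\vartheta$ with $\vartheta$ linear in $a$. The condition then reads $\kappa(0)/\kappa_{\max}<2^{1/3}-1$.

Equation (1) was proposed in Ref. [1] for $t\gg1$ and $n\ll\kappa l$, with deep fluctuations expected to matter only for larger $n$. The same exponent is quoted in Ref. [2]. Equation (30) shows that for Gaussian disorder it fails for every positive integer moment once $t>2/3$. Later studies of the mean transmittance used numerical solutions or weak-disorder approximations for a rectangular barrier [8].

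The mechanism of resonant tunneling through single impurities and chains of them is due to Lifshitz and Kirpichenkov [9]; see also Ref. [10]. For uniformly distributed levels, averaging a Breit–Wigner resonance is known to give the case $\nu=\frac12$ of Eq. (28) and the Fano factor $\frac34$ [11]. References [4,12] treat moment exponents of homogeneous samples as $L\to\infty$ at fixed disorder, which is a different limit from ours. To our knowledge, the tail (16) with its restriction to two wells, the criterion (19), and the law (28) for general profiles have not been obtained before. We have determined $\mathcal N$ for two wells only to exponential accuracy, and we have not treated prefactors when the optimum is degenerate or has $0<b^*<A/2$.

In summary, the high-transmission tail and all positive moments of a weakly disordered barrier of any smooth shape are governed by a minimization over at most two well positions. The log-normal moments are asymptotically exact when the optimum contains no well. When it gives full resonance, the transmittance follows a Legendre law whose index is fixed by the gradient of $S$ at the well.
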